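\documentclass[reqno,a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}
\newcommand{\Prob}{{\mathscr P}(\R^{2n})}
\newcommand{\Res}{{\mathscr R}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\YY}{\boldsymbol{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the semiclassical limit\\
with rough potentials and random initial data}
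\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the passage from quantum to classical dynamics when the
force is too rough for the Cauchy--Lipschitz theory. Ambrosio, Figalli,
Friesecke, Giannoulis and Paul \cite{AFFGP} showed that the classical limit is
still valid for ``almost all'' initial data. We give a short and self-contained
proof of their theorem, and remove some of its hypotheses.

Consider the Schr\"odinger equation in $L^2(\R^n;\C)$
\begin{equation}\label{Sch}
i\e\partial_t\psi^\e_t=H_\e\psi^\e_t,\qquad H_\e=-\frac{\e^2}{2}\Delta+U,
\end{equation}
where $U$ is the sum of a repulsive Coulomb potential and of a bounded, locally
Lipschitz potential with gradient in $BV_{\rm loc}$. The state $\psi^\e_t$ is
represented in phase space by its Wigner transform $W_\e\psi^\e_t$, or by its
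Husimi transform $\tilde W_\e\psi^\e_t$, which is a probability density. As
$\e\to0$ both are expected to approach a solution of the Liouville equation
\begin{equation}\label{Liouville}
\partial_t\mu_t+\nabla\cdot(\bb\mu_t)=0,\qquad \bb(x,p):=\bigl(p,-\nabla U(x)\bigr).
\end{equation}
For regular potentials this is due to G\'erard \cite{gerard} and to Lions and
Paul \cite{lionspaul}. Coulomb singularities were treated in \cite{amfrja}, and
rates of convergence for $C^{1,1}$ potentials can be found in \cite{golsepaul}.
When $\nabla U$ is only $BV$, measure solutions of \eqref{Liouville} need not be
unique. Bounded solutions are unique, and there is a flow $\XX_t$ defined almost
everywhere, by the theory of DiPerna and Lions \cite{lions} as extended in
\cite{bouchut}, \cite{hauray}, \cite{ambrosio}.

The idea of \cite{AFFGP} is to let the initial datum depend on a parameter $w$
in a probability space $(W,\mathcal F,\P)$, and to forbid concentration only on
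average. Denoting by $\rho^\psi$ the orthogonal projection on a unit vector
$\psi$, the assumptions are
\begin{equation}\label{A1}
\frac1{\e^n}\int_W\rho^{\psi^\e_{0,w}}\,d\P(w)\leq C_0\,{\rm Id}
\qquad\text{with $C_0$ independent of $\e$},
\end{equation}
\begin{equation}\label{A2}
\bar\mu_w:=\lim_{\e\to0}\tilde W_\e\psi^\e_{0,w}
\quad\text{exists in $\Prob$ for $\P$-a.e.\ $w$}.
\end{equation}
The measures $\bar\mu_w$ may well be Dirac masses. The conclusion is that
\begin{equation}\label{final}
\lim_{\e\to0}\int_W\sup_{t\in[-T,T]}
d_{\mathscr P}\bigl(\tilde W_\e\psi^\e_{t,w},(\XX_t)_\sharp\bar\mu_w\bigr)\,d\P(w)=0
\qquad\forall\,T>0,
\end{equation}
for any bounded distance $d_{\mathscr P}$ inducing the weak topology. This is
\cite[Theorem~9.1]{AFFGP} (we use the numbering of the arXiv version of June
2010). There it is also required that the bounded part of $U$ be globally
Lipschitz, that the data be in $H^2$ and tight in mean, and that
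\begin{equation}\label{energy}
\sup_{\e>0}\int_W\|H_\e\psi^\e_{0,w}\|_2^2\,d\P(w)<\infty.
\end{equation}
We prove \eqref{final} without these additional requirements, see
Theorem~\ref{tmain}.

The proof in \cite{AFFGP} has two parts. The first, announced in \cite{amfiga},
is a theory of flows in the space of probability measures, which rests on
compactness and disintegration of measures on curves of measures. The second
controls the error in the Wigner equation, by a commutator argument for the
bounded part of $U$ and by the a priori estimates of \cite{amfrja} for the
Coulomb part. Figalli, Ligab\`o and Paul \cite{FLP} use related estimates to
prove a version for density matrices, where the limit is a bounded function. We
replace each of the two parts by one observation.

\smallskip\noindent
(a) \emph{A random sign makes the problem linear.} Let $\sigma_{t,w}$ be the
difference between the quantum and the classical measure. For a time $\tau$ and
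a test function $\phi$, let $\theta(w)$ be the sign of
$\int\phi\,d\sigma_{\tau,w}$. The average $\int_W\theta\sigma_t\,d\P$ is a
\emph{bounded function}, which almost solves \eqref{Liouville} with zero initial
datum. By uniqueness of bounded solutions it tends weakly to zero. But its
integral against $\phi$ at time $\tau$ is exactly
$\int_W|\int\phi\,d\sigma_\tau|\,d\P$, the quantity to be estimated.

\smallskip\noindent
(b) \emph{The error term only has to be small in $L^2$.} By \eqref{A1} and the
Cauchy--Schwarz inequality, the mean absolute value of the error is bounded by
the $L^2$ norm of an explicit kernel. This norm tends to zero by dominated
convergence. Since $1/|x|$ is locally square integrable in $\R^3$, the Coulomb
part needs no separate treatment.

\smallskip
No tightness estimate is needed either, because the limit is known in advance
and has mass one.

The setting, the hypothesis \eqref{A1} and the resulting bound on the mean
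Husimi transform come from \cite{AFFGP}. The closest precedent for (a) that we
know is the proof of \cite[Theorem~4.4]{AFFGP}, modelled on \cite{ambrosio},
where a generalized flow is split in two according to the value of a test
function. The correspondence between Hilbert--Schmidt operators and $L^2$
functions that lies behind (b) is classical, and $L^2$ methods for the Wigner
equation appear in \cite{lionspaul}, \cite{athpaul}. The results of
Sections~\ref{suniq} and~\ref{sflow} on the classical dynamics are known
\cite{bouchut}, \cite{hauray}. We include their proofs, so that nothing from the
theory of rough vector fields is used as a black box. We only quote the
selfadjointness of $H_\e$, the basic formulas for the Husimi transform and
textbook real analysis.

\section{Notation and preliminary results}\label{snot}

Points of phase space are written $z=(x,p)\in\R^n\times\R^n$. The space $\Prob$
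of probability measures carries the topology of duality with $C_b(\R^{2n})$. We
write $\la\mu,a\ra=\int a\,d\mu$, and we identify a function $f$ with the measure
$f\Leb{2n}$. Integration with respect to $\P$ is denoted by $\E$, and the
variable $w$ is often omitted. Throughout, $I$ is a compact interval containing
$0$, of length $|I|$, and $c$ is a constant that may change from line to line.

\subsection{Assumptions on $U$}\label{sU}

Let $n=3M$, $x=(x_1,\dots,x_M)\in(\R^3)^M$ and $U=U_b+U_s$, where
$$
U_s(x)=\sum_{1\leq i<j\leq M}\frac{Z_iZ_j}{|x_i-x_j|},\qquad Z_i>0,
$$
and $U_b$ is bounded and locally Lipschitz with
$\nabla U_b\in BV_{\rm loc}(\R^n;\R^n)$. By Kato's theorem \cite{kato},
multiplication by $U$ is bounded from $H^2$ to $L^2$, and $H_\e$ is selfadjoint
with domain $H^2(\R^n;\C)$. Set
$$
S:=\bigcup_{i<j}\{x_i=x_j\},\qquad \Omega:=(\R^n\setminus S)\times\R^n,\qquad
L\phi:=\bb\cdot\nabla\phi=p\cdot\nabla_x\phi-\nabla U\cdot\nabla_p\phi .
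$$
We fix a Borel representative of $\nabla U$ that is locally bounded outside $S$.
Then $L\phi$ is bounded and compactly supported for $\phi\in C_c^\infty(\Omega)$.

Given a compact set $K\subset\R^n\setminus S$, choose $r>0$ so that the closed
$r$-neighbourhood of $K$ does not meet $S$. Then
\begin{align}
\|\nabla U-\nabla U(\cdot-y)\|_{L^1(K)}&\leq c|y|\qquad\text{for $|y|\leq r$},\label{BV}\\
\|U(\cdot+y)-U(\cdot-y)\|_{L^2(K)}&\leq c|y|\qquad\text{for all $y\in\R^n$}.\label{L2diff}
\end{align}
The first bound is the usual estimate on translates of a $BV$ function. The
second holds for $|y|\leq r$ because $U$ is locally Lipschitz outside $S$. It
holds for $|y|>r$ because $\sup_y\|U(\cdot+y)\|_{L^2(K)}<\infty$, the function
$1/|x|$ being in $L^2(\R^3)+L^\infty(\R^3)$.

\subsection{Wigner and Husimi transforms}

For a unit vector $\psi\in L^2(\R^n;\C)$ and for $a\in L^2(\R^{2n})$ put
$$
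F_\e\psi(x,y):=\psi\bigl(x+\tfrac\e2y\bigr)\overline{\psi\bigl(x-\tfrac\e2y\bigr)},
\qquad
\hat a(x,y):=\frac1{(2\pi)^n}\int_{\R^n}a(x,p)e^{-ip\cdot y}\,dp .
$$
Both functions are in $L^2(\R^{2n})$, and $\|\hat a\|_2\leq\|a\|_2$. The Wigner
transform $W_\e\psi\in L^2(\R^{2n})$ is defined by
\begin{equation}\label{Wigner}
\la W_\e\psi,a\ra=\int_{\R^{2n}}\hat a\,F_\e\psi\,dx\,dy .
\end{equation}
The Husimi transform is $\tilde W_\e\psi:=W_\e\psi*G_\e$, where
$G_\e(z):=(\pi\e)^{-n}e^{-|z|^2/\e}$. It is a probability density, it depends
continuously in $L^1$ on $\psi\in L^2$, and
\begin{equation}\label{Husimi}
\tilde W_\e\psi(z)=\frac{|(\psi,\varphi^\e_z)_{L^2}|^2}{(2\pi\e)^n},\qquad
\varphi^\e_{(x,p)}(u):=(\pi\e)^{-n/4}e^{-|u-x|^2/(2\e)}e^{ip\cdot u/\e},
\end{equation}
where $\|\varphi^\e_z\|_2=1$; see \cite{lionspaul}. Since
$\int|F_\e\psi(x,y)|\,dx\leq1$ for all $y$, we have
$|\la W_\e\psi,a\ra|\leq\|a\|_{\mathcal A}:=\int\sup_x|\hat a(x,y)|\,dy$. If
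$\phi\in C^\infty_c(\R^{2n})$, then $\phi*G_\e\to\phi$ in the Schwartz class, and
so
\begin{equation}\label{WH}
\sup_{\|\psi\|_2=1}|\la\tilde W_\e\psi-W_\e\psi,\phi\ra|
\leq\|\phi*G_\e-\phi\|_{\mathcal A}\to0\qquad\text{as $\e\to0$}.
\end{equation}

\subsection{Random curves of measures}

\begin{definition}[Random curves and their residual]
A \emph{random curve} is a family $\mu=(\mu_{t,w})_{t\in I,\,w\in W}$ in $\Prob$,
continuous in $t$ and measurable in $w$. It is \emph{$C$-regular} if
$\E\mu_t\leq C\Leb{2n}$ for all $t\in I$. Its \emph{residual} on
$\phi\in C^\infty_c(\Omega)$ is
$$
\Res(\mu,\phi):=\E\sup_{t\in I}
\biggl|\la\mu_t-\mu_0,\phi\ra-\int_0^t\la\mu_s,L\phi\ra\,ds\biggr| .
$$
\end{definition}

\section{Uniqueness for the Liouville equation with a singular potential}\label{suniq}

The next result allows solutions of either sign, and uses test functions
supported away from the singular set only. The proof combines Bouchut's
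regularization at different scales in $x$ and $p$ \cite{bouchut} with Hauray's
cut-off in energy \cite{hauray}.

\begin{theorem}[Uniqueness of bounded solutions]\label{tuniq}
Let $f\in L^1\cap L^\infty(I\times\R^{2n})$ be real valued, and assume that for
every $\phi\in C^\infty_c(\Omega)$
\begin{equation}\label{weak}
\la f_t,\phi\ra=\int_0^t\la f_s,L\phi\ra\,ds\qquad\text{for a.e.\ $t\in I$}.
\end{equation}
Then $f=0$.
\end{theorem}

\begin{proof}
By separability, the exceptional set of times can be taken independent of $\phi$.

\smallskip\noindent{\bf Cut-off.}
Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. With $E:=|p|^2/2+U$ and $R\geq1$, set
$\Phi_R:=\zeta(E/R)\zeta(|x|/R)$ in $\Omega$. Since $U$ is bounded below and
tends to $+\infty$ at $S$, the function $\Phi_R$ is Lipschitz, its support $Q$ is
a compact subset of $\Omega$, and $|p|\leq c\sqrt R$ on $Q$. As $LE=0$ a.e., we get
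\begin{equation}\label{cutoff}
\|L\Phi_R\|_\infty\leq cR^{-1/2}\qquad\text{with $c$ independent of $R$}.
\end{equation}

\noindent{\bf Regularization.}
Fix $R$, and let $\eta_s:=s^{-n}\eta(\cdot/s)$ be a standard mollifier in $\R^n$,
supported in the ball of radius $s$. For $\lambda\in(0,1)$ and small $\delta>0$
put $\eta^\delta(y,q):=\eta_{\lambda\delta}(y)\eta_\delta(q)$ and
$f^\delta_t:=f_t*\eta^\delta$. Choosing $\phi=\eta^\delta(z-\cdot)$ in
\eqref{weak} gives, for a.e.\ $t$ and all $z\in Q$,
\begin{equation}\label{mollified}
f^\delta_t(z)=\int_0^t(r^\delta_s-Lf^\delta_s)(z)\,ds,\qquad
r^\delta_s(z):=\int f_s(z-z')\bigl[\bb(z)-\bb(z-z')\bigr]\cdot\nabla\eta^\delta(z')\,dz' .
\end{equation}
Writing $z'=(y,q)$, we have
$$
r^\delta_s(z)=f_s*(q\cdot\nabla_y\eta^\delta)(z)
-\int f_s(z-z')\bigl[\nabla U(x)-\nabla U(x-y)\bigr]\cdot\nabla_q\eta^\delta(z')\,dz' .
$$
For fixed $\lambda$, the kernel $q\cdot\nabla_y\eta^\delta$ equals
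$\delta^{-2n}\kappa(\cdot/\delta)$, where $\kappa:=q\cdot\nabla_y\eta^1$ has zero
integral. Hence the first term tends to $0$ in $L^1(I\times\R^{2n})$ as
$\delta\to0$. In the second term $|y|\leq\lambda\delta$ and
$\|\nabla_q\eta^\delta\|_1=\|\nabla\eta\|_1/\delta$. Therefore \eqref{BV} yields
\begin{equation}\label{commutator}
\limsup_{\delta\to0}\|r^\delta\|_{L^1(I\times Q)}\leq c\lambda
\qquad\text{with $c$ independent of $\lambda$}.
\end{equation}

\noindent{\bf Conclusion.}
By \eqref{mollified} and the chain rule,
$(f^\delta_t)^2=\int_0^t\bigl[2f^\delta_sr^\delta_s-L((f^\delta_s)^2)\bigr]ds$ on
$Q$. We multiply by $\Phi_R$ and integrate by parts, using $\nabla\cdot\bb=0$, to
obtain for a.e.\ $t$
$$
\int(f^\delta_t)^2\Phi_R\,dz\leq2\|f\|_\infty\|r^\delta\|_{L^1(I\times Q)}
+\|L\Phi_R\|_\infty\|f\|^2_{L^2(I\times\R^{2n})}.
$$
Let $\delta\to0$, then $\lambda\to0$, and finally $R\to\infty$. By
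\eqref{commutator}, \eqref{cutoff} and Fatou's lemma, $\int f_t^2\,dz=0$ for
a.e.\ $t$.
\end{proof}

\section{Stability of random solutions}\label{sstable}

We now carry out step (a) of the introduction.

\begin{theorem}[Stability]\label{tstable}
Let $\mu^k$ and $\nu^k$, $k\geq1$, be random curves on $(W,\mathcal F,\P)$, all
$C$-regular with the same $C$. Assume that
$$
\Res(\mu^k,\phi)+\Res(\nu^k,\phi)+\E|\la\mu^k_0-\nu^k_0,\phi\ra|\to0
\qquad\forall\,\phi\in C^\infty_c(\Omega).
$$
Then $\E\sup_{t\in I}|\la\mu^k_t-\nu^k_t,\phi\ra|\to0$ for all
$\phi\in C^\infty_c(\Omega)$.
\end{theorem}

\begin{proof}
Set $\sigma^k:=\mu^k-\nu^k$. By assumption $\E|\sigma^k_t|\leq2C\Leb{2n}$ and
\begin{equation}\label{approx}
\E\sup_{t\in I}\biggl|\la\sigma^k_t,\phi\ra-\int_0^t\la\sigma^k_s,L\phi\ra\,ds\biggr|\to0
\qquad\forall\,\phi\in C^\infty_c(\Omega).
\end{equation}

\noindent{\bf Convergence at a fixed time.}
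Fix $\tau\in I$ and a real function $\phi_0\in C^\infty_c(\Omega)$, and let
$$
\theta_k(w):={\rm sign}\,\la\sigma^k_{\tau,w},\phi_0\ra .
$$
Since $|\theta_k|\leq1$, the measure $dt\otimes\E[\theta_k\sigma^k_t]$ on
$I\times\R^{2n}$ has a density $f^k$, with $\|f^k\|_\infty\leq2C$ and
$\|f^k\|_1\leq2|I|$. Since $\theta_k$ does not depend on time, \eqref{approx}
gives for every $\phi\in C^\infty_c(\Omega)$
\begin{equation}\label{signed}
\E\bigl[\theta_k\la\sigma^k_t,\phi\ra\bigr]=\int_0^t\la f^k_s,L\phi\ra\,ds+o(1),
\qquad\text{uniformly in $t\in I$}.
\end{equation}
The left-hand side equals $\la f^k_t,\phi\ra$ for a.e.\ $t$. Hence every
weak$^*$ limit point of $(f^k)$ in $L^\infty$ is integrable and satisfies
\eqref{weak}, so it vanishes by Theorem~\ref{tuniq}. Thus $f^k\to0$
weakly$^*$, and \eqref{signed} with $t=\tau$ and $\phi=\phi_0$ becomes
$$
\E|\la\sigma^k_\tau,\phi_0\ra|\to0 .
$$

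\noindent{\bf Uniformity in time.}
The space $C^\infty_c(\Omega)$ is dense in $L^1(\R^{2n})$, and
$\E|\la\sigma^k_\tau,a\ra|\leq2C\|a\|_1$ for integrable Borel functions $a$. So
the last limit also holds with $L\phi$ in place of $\phi_0$. By \eqref{approx}
and dominated convergence,
$$
\E\sup_{t\in I}|\la\sigma^k_t,\phi\ra|\leq\int_I\E|\la\sigma^k_s,L\phi\ra|\,ds+o(1)\to0 .
\qedhere
$$
\end{proof}

\section{Existence and uniqueness of the regular Lagrangian flow}\label{sflow}

The flow in \eqref{final} is a limit of smooth flows, as in \cite{lions}. Their
convergence follows from Theorem~\ref{tstable}, applied to Dirac masses.

\begin{theorem}[Existence of the flow]\label{tflow}
There are a Borel set $\Omega_0\subset\Omega$ of full Lebesgue measure and Borel
maps $\XX_t:\Omega_0\to\Omega$, $t\in\R$, such that:
\begin{itemize}
\item[(i)] for all $z\in\Omega_0$, the curve $t\mapsto\XX_t(z)$ is continuous and
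$\XX_t(z)=z+\int_0^t\bb(\XX_s(z))\,ds$;
\item[(ii)] $(\XX_t)_\sharp\Leb{2n}\leq\Leb{2n}$ for all $t\in\R$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $U_k:=U_b*\eta_{1/k}+\sum_{i<j}Z_iZ_j(|x_i-x_j|^2+k^{-2})^{-1/2}$. The fields
$\bb_k:=(p,-\nabla U_k)$ are smooth and globally Lipschitz, and $\bb_k\to\bb$ in
$L^1_{\rm loc}(\Omega)$. Their flows $\XX^k$ preserve $\Leb{2n}$ and the energy
$|p|^2/2+U_k$.

Fix $I$ and a compact set $A\subset\Omega$ of positive measure. The energies are
bounded on $A$ uniformly in $k$. Along trajectories starting in $A$, this bounds
$|p|$, hence $|x|$ for $t\in I$, and it bounds $|x_i-x_j|^2+k^{-2}$ from below.
So there is a compact set $Q\subset\Omega$ with $\XX^k_t(A)\subset Q$ for all
$t\in I$ and all large $k$.

Take $W=A$ with the normalized Lebesgue measure, and
$\mu^k_{t,z}:=\delta_{\XX^k_t(z)}$. These random curves are $C$-regular with
$C=1/\Leb{2n}(A)$, they have the same initial value, and
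$$
\Res(\mu^k,\phi)\leq C|I|\,\|(\bb_k-\bb)\cdot\nabla\phi\|_1\to0 .
$$
Apply Theorem~\ref{tstable} to two arbitrary subsequences of $(\mu^k)$, with
$\phi$ equal to a coordinate function on $Q$. It shows that $(\XX^k)$ is a Cauchy
sequence in $L^1\bigl(A;C(I;\R^{2n})\bigr)$. Letting $A$ and $I$ exhaust $\Omega$
and $\R$, we find a subsequence along which, for a.e.\ $z$, the curves
$\XX^k_t(z)$ converge locally uniformly in $t$ to a continuous curve $\XX_t(z)$
in $\Omega$. Fatou's lemma gives (ii).

For every continuous field $\beta$ on $Q$ we have
$\beta(\XX^k)\to\beta(\XX)$ in $L^1(I\times A)$. By (ii) and the invariance of
$\Leb{2n}$ under $\XX^k$, it follows that
$$
\limsup_{k\to\infty}\|\bb_k(\XX^k)-\bb(\XX)\|_{L^1(I\times A)}
\leq2|I|\,\|\bb-\beta\|_{L^1(Q)} .
$$
The right-hand side can be made arbitrarily small. We may therefore pass to the
limit in $\XX^k_t(z)=z+\int_0^t\bb_k(\XX^k_s(z))\,ds$, which proves (i) for
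a.e.\ $z$.
\end{proof}

\begin{remark}[Uniqueness]\label{runiq}
Let $\nu$ be a probability measure with bounded density. Let $\YY$ be a regular
Lagrangian flow for $\nu$ on $I$: it satisfies (i) on $I$ for $\nu$-a.e.\ $z$,
with values in $\R^{2n}$, and $(\YY_t)_\sharp\nu\leq C\Leb{2n}$.
Theorem~\ref{tstable}, with $\P=\nu$ and the constant sequences
$\delta_{\XX_t(z)}$ and $\delta_{\YY_t(z)}$, gives $\YY=\XX$ on $I$ for
$\nu$-a.e.\ $z$. Hence $(t,\mu)\mapsto(\XX_t)_\sharp\mu$ is the flow in $\Prob$
that appears in \cite[Theorems~6.2 and~9.1]{AFFGP}.
\end{remark}

\section{Estimates on averages and on the error term}\label{sest}

We turn to step (b). In this section $\psi^\e_{0,w}\in L^2(\R^n;\C)$ are unit
vectors, measurable in $w$ and satisfying \eqref{A1}, and
$\psi^\e_{t,w}:=e^{-itH_\e/\e}\psi^\e_{0,w}$. Testing \eqref{A1} on the vector
$e^{itH_\e/\e}\varphi$ we get
\begin{equation}\label{At}
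\E|(\psi^\e_t,\varphi)_{L^2}|^2\leq C_0\e^n\|\varphi\|_2^2
\qquad\forall\,\varphi\in L^2(\R^n;\C),\ t\in\R .
\end{equation}

\begin{lemma}[Estimates on averages]\label{lave}
For all $\e>0$ and $t\in\R$:
\begin{itemize}
\item[(a)] $\E\,\tilde W_\e\psi^\e_t(z)\leq C_0$ for all $z\in\R^{2n}$;
\item[(b)] $\E\bigl|\int g\,F_\e\psi^\e_t\,dx\,dy\bigr|\leq\sqrt{C_0}\,\|g\|_2$
for all $g\in L^2(\R^{2n};\C)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{Husimi} and \eqref{At}. For (b), set
$u=x+\e y/2$, $v=x-\e y/2$ and $\gamma(u,v):=g(x,y)$. Then
$du\,dv=\e^n\,dx\,dy$, so $\|\gamma\|_2^2=\e^n\|g\|_2^2$ and
$$
\int g\,F_\e\psi^\e_t\,dx\,dy
=\frac1{\e^n}\int\biggl(\int\gamma(u,v)\psi^\e_t(u)\,du\biggr)\overline{\psi^\e_t(v)}\,dv .
$$
The Cauchy--Schwarz inequality in $v$, followed by \eqref{At} for each $v$, gives
$$
\E\biggl|\int g\,F_\e\psi^\e_t\,dx\,dy\biggr|^2
\leq\frac1{\e^{2n}}\int\E\biggl|\int\gamma(u,v)\psi^\e_t(u)\,du\biggr|^2dv
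\leq\frac{C_0}{\e^n}\|\gamma\|_2^2=C_0\|g\|_2^2 .\qedhere
$$
\end{proof}

\begin{proposition}[Convergence of the error term]\label{perror}
For all $\phi\in C^\infty_c(\Omega)$ we have $\Res(\tilde W_\e\psi^\e,\phi)\to0$
as $\e\to0$.
\end{proposition}

\begin{proof}
The function $\hat\phi$ is in the Schwartz class, and it vanishes for $x$ outside
a compact set $K\subset\R^n\setminus S$. Set
$$
D_\e(x,y):=\frac{U(x+\frac\e2y)-U(x-\frac\e2y)}{\e},\qquad
g_\e:=-i\bigl(D_\e-y\cdot\nabla U(x)\bigr)\hat\phi .
$$
The norm $m_\e(y):=\|D_\e(\cdot,y)-y\cdot\nabla U\|_{L^2(K)}$ is at most $c|y|$,
by \eqref{L2diff}. It tends to $0$ for each $y$, because $U$ is Lipschitz near
$K$, so that its difference quotients converge boundedly and almost everywhere.
By dominated convergence,
\begin{equation}\label{gsmall}
\|g_\e\|_2^2\leq\int m_\e(y)^2\sup_x|\hat\phi(x,y)|^2\,dy\to0 .
\end{equation}

If $\psi^\e_0\in H^2$, then $t\mapsto F_\e\psi^\e_t$ is of class $C^1$ with values
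in $L^2$, and \eqref{Sch} gives
$\partial_tF_\e\psi^\e_t=i(\nabla_x\cdot\nabla_y-D_\e)F_\e\psi^\e_t$. On the other
hand, $\widehat{L\phi}=i(\nabla_x\cdot\nabla_y-y\cdot\nabla U)\hat\phi$.
Integrating the first identity against $\hat\phi$ and using \eqref{Wigner}, we
obtain Wigner's equation in the form
\begin{equation}\label{Wigeq}
\la W_\e\psi^\e_t-W_\e\psi^\e_0,\phi\ra-\int_0^t\la W_\e\psi^\e_s,L\phi\ra\,ds
=\int_0^t\!\!\int g_\e\,F_\e\psi^\e_s\,dx\,dy\,ds .
\end{equation}
Since $\psi\mapsto F_\e\psi$ is continuous from $L^2$ to $L^2$, this identity
extends by density to all $\psi^\e_0\in L^2$.

It remains to replace $W_\e$ by $\tilde W_\e$ in \eqref{Wigeq}. For the first
term we use \eqref{WH}. For the second we note that
$\la\tilde W_\e\psi-W_\e\psi,L\phi\ra=\int\hat a_\e\,F_\e\psi\,dx\,dy$, where
$a_\e:=(L\phi)*G_\e-L\phi$ tends to $0$ in $L^2$. Lemma~\ref{lave}(b) and
\eqref{gsmall} now give
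$$
\Res(\tilde W_\e\psi^\e,\phi)\leq2\|\phi*G_\e-\phi\|_{\mathcal A}
+|I|\sqrt{C_0}\,\bigl(\|g_\e\|_2+\|a_\e\|_2\bigr)\to0 .\qedhere
$$
\end{proof}

\section{Main convergence result}\label{smain}

\begin{theorem}[Semiclassical limit]\label{tmain}
Let $U$ be as in Section~\ref{sU}. Let $\psi^\e_{0,w}\in L^2(\R^n;\C)$ be unit
vectors, measurable in $w$, that satisfy \eqref{A1} and \eqref{A2}, and let
$\psi^\e_{t,w}$ be the corresponding solutions of \eqref{Sch}. Then, for
$\P$-a.e.\ $w$, the measure $\bar\mu_w$ is concentrated on the set $\Omega_0$
where the flow $\XX$ is defined, and for all $T>0$
$$
\lim_{\e\to0}\int_W\sup_{t\in[-T,T]}
d_{\mathscr P}\bigl(\tilde W_\e\psi^\e_{t,w},(\XX_t)_\sharp\bar\mu_w\bigr)\,d\P(w)=0 .
$$
\end{theorem}

\begin{proof}
Let $I=[-T,T]$, take any sequence $\e_k\to0$, and set
$\mu^k_{t,w}:=\tilde W_{\e_k}\psi^{\e_k}_{t,w}$. These random curves are
$C_0$-regular by Lemma~\ref{lave}(a), and their residuals tend to $0$ by
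Proposition~\ref{perror}.

By \eqref{A2} and dominated convergence,
$\E|\la\mu^k_0-\bar\mu,\phi\ra|\to0$ for all $\phi\in C_c(\R^{2n})$. In
particular $\E\bar\mu\leq C_0\Leb{2n}$, and so $\bar\mu_w(\Omega_0)=1$ for
a.e.\ $w$. Discarding a $\P$-null set, we define
$\nu_{t,w}:=(\XX_t)_\sharp\bar\mu_w$. By Theorem~\ref{tflow}, this is a
$C_0$-regular random curve with zero residual, and $\nu_{t,w}(\Omega)=1$ for all
$t$. Theorem~\ref{tstable} therefore gives
$$
\E\sup_{t\in I}|\la\mu^k_t-\nu_t,\phi\ra|\to0\qquad\forall\,\phi\in C^\infty_c(\Omega).
$$

We only have to express this in terms of $d_{\mathscr P}$. Using a countable
dense set of test functions, we pass to a subsequence such that, for a.e.\ $w$,
we have $\sup_{t\in I}|\la\mu^k_{t,w}-\nu_{t,w},\phi\ra|\to0$ for all
$\phi\in C_c(\Omega)$. Fix such a $w$, and let $t_k\to t$ in $I$. Then
$\nu_{t_k,w}\to\nu_{t,w}$ in $\Prob$, and hence $\mu^k_{t_k,w}\to\nu_{t,w}$ in
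the duality with $C_c(\Omega)$. Since these are probability measures and
$\nu_{t,w}(\Omega)=1$, no mass is lost, and the latter convergence holds in
$\Prob$ as well. Thus $d_{\mathscr P}(\mu^k_{t_k,w},\nu_{t_k,w})\to0$. The same
is true along any further subsequence, so the compactness of $I$ gives
$$
\sup_{t\in I}d_{\mathscr P}(\mu^k_{t,w},\nu_{t,w})\to0\qquad\text{for $\P$-a.e.\ $w$}.
$$
We conclude by dominated convergence, the sequence $(\e_k)$ being arbitrary.
\end{proof}

The introduction of \cite{AFFGP} states the result in a slightly different form,
with Wigner transforms and with two consequences of \eqref{A1} as hypotheses. The
next two remarks cover that form too.

\begin{remark}[Wigner transforms]
Let $\mathcal A$ be the completion of $C^\infty_c(\R^{2n})$ for the norm
$\|\cdot\|_{\mathcal A}$. Wigner transforms of unit vectors and probability
measures lie in the unit ball of $\mathcal A'$. By \eqref{WH}, in the last step of
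the proof we also have $W_{\e_k}\psi^{\e_k}_{t_k,w}\to\nu_{t,w}$ weakly$^*$ in
$\mathcal A'$. So the theorem holds with $W_\e$ in place of $\tilde W_\e$, for
any bounded distance inducing the weak$^*$ topology of that ball.
\end{remark}

\begin{remark}[Other non-concentration hypotheses]
Let $G^{(n)}_s(x):=(\pi s)^{-n/2}e^{-|x|^2/s}$. Theorem~\ref{tmain} remains true
if \eqref{A1} is replaced by the energy bound \eqref{energy} together with
$$
\sup_{\e,t,z}\E\,\tilde W_\e\psi^\e_t(z)<\infty,\qquad
\sup_{\e,t,x}\E\,|\psi^\e_t*G^{(n)}_{\lambda\e^2}|^2(x)\leq C(\lambda)<\infty
\quad\forall\,\lambda>0 .
$$
The first condition takes the place of Lemma~\ref{lave}(a). We then only need to
show that $\E|\int g\,F_\e\psi^\e_t|\to0$ uniformly in $t$, for $g=\hat a_\e$ and
$g=g_\e$.

Conservation of energy and $U_s\geq0$ give $\E\|\e\nabla\psi^\e_t\|_2\leq c$, and
hence $\E\|\psi^\e_t-\psi^\e_t*G^{(n)}_{\lambda\e^2}\|_2\leq c\sqrt\lambda$. Split
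the first factor of $F_\e\psi^\e_t$ into this difference and
$\psi^\e_t*G^{(n)}_{\lambda\e^2}$. The Cauchy--Schwarz inequality in $x$ yields
$$
\E\biggl|\int g\,F_\e\psi^\e_t\,dx\,dy\biggr|
\leq c\sqrt\lambda\int\|g(\cdot,y)\|_\infty\,dy
+\sqrt{C(\lambda)}\int\|g(\cdot,y)\|_2\,dy .
$$
Let $K$ be as in the proof of Proposition~\ref{perror}, and $r$ as in
\eqref{BV}. Take $g=g_\e\chi_{\{\e|y|\leq r\}}$, or
$g=\hat a_\e=e^{-\e|y|^2/4}\,\widehat{L\phi}*_xG^{(n)}_\e-\widehat{L\phi}$. In
both cases, as $\e\to0$, the first integral on the right stays bounded and the
second tends to $0$ by dominated convergence. So we may let $\e\to0$ and then
$\lambda\to0$.

Finally, Hardy's inequality gives $\E\|U\psi^\e_t\|_2\leq c/\e$ for $\e\leq1$.
The contribution of $g_\e$ in the region $\e|y|>r$ is therefore at most
$$
c\int_{\{\e|y|>r\}}(\e^{-2}+|y|)\sup_x|\hat\phi(x,y)|\,dy,
$$
which tends to $0$ because $\hat\phi$ decays rapidly.
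\end{remark}

\begin{thebibliography}{99}

\bibitem{ambrosio} {\sc L.~Ambrosio:} {\em Transport equation and Cauchy problem
for $BV$ vector fields.} Invent. Math., {\bf 158} (2004), 227--260.

\bibitem{amfiga} {\sc L.~Ambrosio, A.~Figalli:} {\em Almost everywhere
well-posedness of continuity equations with measure initial data.} C. R. Math.
Acad. Sci. Paris, {\bf 348} (2010), 249--252.

\bibitem{AFFGP} {\sc L.~Ambrosio, A.~Figalli, G.~Friesecke, J.~Giannoulis,
T.~Paul:} {\em Semiclassical limit of quantum dynamics with rough potentials and
well-posedness of transport equations with measure initial data.} Comm. Pure
Appl. Math., {\bf 64} (2011), 1199--1242; arXiv:1006.5388.

\bibitem{amfrja} {\sc L.~Ambrosio, G.~Friesecke, J.~Giannoulis:} {\em Passage
from quantum to classical molecular dynamics in the presence of Coulomb
interactions.} Comm. Partial Differential Equations, {\bf 35} (2010), 1490--1515.

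\bibitem{athpaul} {\sc A.~Athanassoulis, T.~Paul:} {\em Strong phase-space
semiclassical asymptotics.} arXiv:1002.1371.

\bibitem{bouchut} {\sc F.~Bouchut:} {\em Renormalized solutions to the Vlasov
equation with coefficients of bounded variation.} Arch. Ration. Mech. Anal.,
{\bf 157} (2001), 75--90.

\bibitem{lions} {\sc R.~J.~DiPerna, P.-L.~Lions:} {\em Ordinary differential
equations, transport theory and Sobolev spaces.} Invent. Math., {\bf 98} (1989),
511--547.

\bibitem{FLP} {\sc A.~Figalli, M.~Ligab\`o, T.~Paul:} {\em Semiclassical limit
for mixed states with singular and rough potentials.} Indiana Univ. Math. J.,
{\bf 61} (2012), 193--222; arXiv:1012.2483.

\bibitem{gerard} {\sc P.~G\'erard:} {\em Mesures semi-classiques et ondes de
Bloch.} S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1990--1991,
Exp. No. XVI, \'Ecole Polytechnique, Palaiseau, 1991.

\bibitem{golsepaul} {\sc F.~Golse, T.~Paul:} {\em Semiclassical evolution with
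low regularity.} arXiv:2011.14884.

\bibitem{hauray} {\sc M.~Hauray:} {\em On Liouville transport equations with
force field in $BV_{\rm loc}$.} Comm. Partial Differential Equations, {\bf 29}
(2004), 207--217; arXiv:1310.0976.

\bibitem{kato} {\sc T.~Kato:} {\em Fundamental properties of Hamiltonian
operators of Schr\"odinger type.} Trans. Amer. Math. Soc., {\bf 70} (1951),
195--211.

\bibitem{lionspaul} {\sc P.-L.~Lions, T.~Paul:} {\em Sur les mesures de Wigner.}
Rev. Mat. Iberoamericana, {\bf 9} (1993), 553--618.

\end{thebibliography}

\end{document}
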